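\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Sweedler powers and finite group schemes]{On the traces of Sweedler powers and the exponent of a finite group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

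\begin{abstract}
We prove that a finite locally free group scheme of order $n$ over an arbitrary base is killed by $n^2/\rad(n)$, where $\rad(n)$ is the product of the primes dividing $n$. We also show that the $n$-th power of any point has the same characteristic polynomial as the identity in every representation. For each prime $p$, we construct a group scheme of order $p^2$ and exponent $p^3$, so the bound is optimal for all cube-free $n$. In particular, Grothendieck's question, whether such group schemes are killed by their order, has a positive answer once the order is replaced by its square.
\end{abstract}

\maketitle

\section*{Introduction}
By Lagrange's theorem, every element of a group of order $n$ satisfies $g^n=1$. Grothendieck asked whether the same is true for the points of a finite locally free group scheme $G$ of order $n$ over an arbitrary base (cf. \cite[Exp.~VIII, 7.3.1]{SGA3}, \cite[\S 3.8]{Tate}). In terms of the Hopf algebra of functions on $G$, one asks whether the $n$-th Sweedler power map is trivial. The usual counting of cosets is not available here, because a point need not generate a flat subgroup scheme.

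The answer is positive over a reduced base \cite[Exp.~VII$_{\rm A}$, 8.5]{SGA3}, for commutative $G$ by a norm argument of Deligne \cite[\S 1]{TO}, and for $G$ of prime order \cite{TO}. The general case reduces to a local Artin ring $(R,\fm)$ of residue characteristic $p$. Schoof \cite{Sch} settled the case $\fm^p=p\fm=0$ and the deformations of the standard semidirect product $\alpha_p\rtimes\mu_{p^m}$. Torti \cite{Tor} extended the latter result to all non-trivial actions of $\mu_{p^m}$ on $\alpha_p$. However, a group scheme of order $4$ which is not killed by $4$ was announced in 2026 \cite{Mat}.

This leaves the problem of finding a form of Lagrange's theorem which does hold over every base. Since the group schemes of order $n$ form a family of finite type, they are all killed by some power of $n$, but this argument gives no control of the power. We know of no earlier explicit bound which is valid for all $G$. We prove in Theorem \ref{t:main} that $G$ is always killed by
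$$
\frac{n^2}{\rad(n)}\,,
$$
where $\rad(n)$ is the product of the distinct prime factors of $n$. Hence, $2$ is the least integer $k$ such that every finite locally free group scheme is killed by the $k$-th power of its order.

Our approach is related to the work of Kashina, Montgomery and Ng \cite{KMN} on the indicators of the regular representation of a Hopf algebra. They showed that these traces of Sweedler powers remain useful without semisimplicity, and that they are linearly recursive because the Sweedler power maps are the convolution powers of one element. In the semisimple case, they detected the primes $p$ dividing the dimension by a congruence between the $p$-th indicator and the $p$-th tensor power of the regular representation.

In a similar spirit, we study the traces of the powers of a point $g$ in the regular representation of $G$. Over a ring with $p$-torsion, traces lose too much information, so we lift the traces and the Cayley--Hamilton recursion to a ring of Witt vectors. The first consequence, Theorem \ref{t:char}, is that characters never detect a failure of Lagrange's theorem:
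$$
\det(1-t\,g^n\mid V)=(1-t)^d
$$
for every representation $V$ of rank $d$. The bound for the exponent is then obtained from an ideal of relations which is stable under a divided Frobenius operator.

In the other direction, Theorem \ref{t:example} provides a group scheme of order $p^2$ and exponent $p^3$ for every prime $p$. Therefore, our bound is the best possible for each cube-free $n$. We do not determine the best bound for the other $n$. The case $p=2$ of Theorem \ref{t:example} is due to \cite{Mat}, and so is the idea of using two skew-primitive generators over a non-reduced ring. We know of no published account of that example and cite it from memory. None of our proofs depends on it.

The sections are arranged in the following way. Section 1 contains the facts we need on the regular representation and on $\lambda$-rings, together with the reduction to finite local rings. In Section 2, we study the Witt coordinates of the regular representation and compute the characteristic polynomial of $g^n$. The bound for the exponent is proved in Section 3, and the examples are constructed in Section 4.

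\section{Preliminaries}
In this section, we fix our notation and recall the tools for the proofs. All our statements are local on the base, so we work over a commutative ring $R$.

Let $G=\Spec A$ be a finite locally free group scheme of order $n$ over $R$. The dual $H=A^*$ is a cocommutative Hopf algebra with counit $\eps$, antipode $S$ and comultiplication $\Delta(h)=h_1\ot h_2$. We identify $G(R)$ with the group of group-like elements of $H$. A \emph{representation} of $G$ is an $H$-module $V$ which is finitely generated and projective over $R$, and $g_V$ denotes the action of $g\in G(R)$ on $V$. Tensor products and exterior powers of representations are again representations.

\begin{df}
The group scheme $G$ is \textbf{killed by} $m$ if $g^m=1$ for all commutative $R$-algebras $R'$ and all $g\in G(R')$. The least such $m\ge 1$ is the \textbf{exponent} of $G$.
\end{df}

The $m$-th convolution power $P_m$ of $\id_A$ is called the $m$-th Sweedler power map. Since $\id_A\in G(A)$ is the universal point, $G$ is killed by $m$ if, and only if, $P_m=P_0$.

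The next lemma records two standard properties of the regular representation. We include a proof which is valid over a ring.

\begin{lem}\label{l:regular}
Suppose $H$ is free over $R$, and let $g\in G(R)$.
\begin{enumerate}
\item[\rm (i)] For any representation $V$, the operators $g_H\ot g_V$ and $g_H\ot\id_V$ are conjugate.
\item[\rm (ii)] $\Tr(g_H)\,(g-1)=0$ in $H$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\beta(h\ot v)=h_1\ot h_2v$ has the inverse $h\ot v\mapsto h_1\ot S(h_2)v$, and $\beta\circ(g_H\ot\id)=(g_H\ot g_V)\circ\beta$. This proves (i).

Let $\{b_i\}$ and $\{f_i\}$ be dual bases of $H$ and $A$, and put $D_i(h)=h_1f_i(h_2)$. The operators $D_i$ commute because $A$ is commutative. Take $V=H$. In the algebra $\End_R(H)\ot H$, which acts faithfully on $H\ot H$, we have
$$
\beta=\sum_i D_i\ot b_i,\quad \beta^{-1}=\sum_j D_j\ot S(b_j),\quad
\beta(g_H\ot 1)\beta^{-1}=g_H\ot g\,.
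$$
Applying $\Tr\ot\id$ to the last equation, we obtain
\begin{align*}
\Tr(g_H)\,g&=\sum_{i,j}\Tr(D_ig_HD_j)\,b_iS(b_j)
=\sum_{i,j}\Tr(g_HD_iD_j)\,b_iS(b_j)\\
&=(\Tr\ot\id)\big((g_H\ot1)\beta\beta^{-1}\big)=\Tr(g_H)\,1\,.\qedhere
\end{align*}
\end{proof}

By a $\lambda$-ring we mean a special $\lambda$-ring (cf. \cite{AT}, \cite{Kn}), and we write $\lambda_s(y)=\sum_{i\ge0}\lambda^i(y)s^i$. The Adams operations $\psi^m$ are $\lambda$-ring endomorphisms, and $\psi^m\psi^k=\psi^{mk}$. Free $\lambda$-rings are torsion-free. Thus, a universal identity may be checked in torsion-free $\lambda$-rings, where
\begin{equation}\label{eq:log}
\log\lambda_{-s}(y)=-\sum_{m\ge1}\psi^m(y)\frac{s^m}{m}\,.
\end{equation}
The \emph{Witt coordinates} $w_i(y)$ are defined by the first of the following equations, and the second follows from \eqref{eq:log}:
\begin{equation}\label{eq:ghost}
\lambda_{-s}(y)=\prod_{i\ge1}\big(1-w_i(y)s^i\big),\qquad
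\psi^m(y)=\sum_{d\mid m}d\,w_d(y)^{m/d}\,.
\end{equation}
In particular, $w_1(y)=y$ and $\psi^p(y)=y^p+p\,w_p(y)$ for a prime $p$. By comparing logarithms, we also get the universal identity
\begin{equation}\label{eq:product}
\lambda_{-s}(zy)=\prod_{i\ge1}\lambda_{-w_i(z)s^i}\big(\psi^i(y)\big)\,.
\end{equation}

The following fact is known from the theory of $\delta$-rings (cf. \cite[Lemma 2.28]{BS}).

\begin{lem}\label{l:Phi}
Let $W$ be a $\lambda$-ring and $p$ a prime. Then
$$
\Phi:pW\to W,\qquad \Phi(py)=\psi^p(y),
$$
is a well-defined additive map, and $\Phi(zy)=\Phi(z)\psi^p(y)$ for $z\in pW$ and $y\in W$.
\end{lem}
\begin{proof}
The identity $w_p(py)=\psi^p(y)-p^{p-1}y^p$ holds in torsion-free $\lambda$-rings, and hence in $W$. So $py=0$ implies $\psi^p(y)=0$. The other assertions hold because $\psi^p$ is a ring homomorphism.
\end{proof}

For a commutative ring $C$, the ring of big Witt vectors $W(C)=1+tC[[t]]$ is a $\lambda$-ring whose addition is the multiplication of power series (cf. \cite{AT}, \cite{Kn}, with $t$ replaced by $-t$). For square matrices $M,N$ over $C$, the elements $[M]=\det(1-tM)$ satisfy
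\begin{equation}\label{eq:matrices}
\begin{gathered}
{}[M\oplus N]=[M]+[N],\qquad [M\ot N]=[M][N],\\
\lambda^i[M]=[\Lambda^iM],\qquad \psi^m[M]=[M^m]\,.
\end{gathered}
\end{equation}
Indeed, these are polynomial identities in the entries, and they hold for diagonalizable matrices by the definition of $W(C)$. The map
$$
\tau:W(C)\to C,\qquad \tau(1-ct+\cdots)=c,
$$
is a ring homomorphism with $\tau[M]=\Tr(M)$. An integer which is invertible in $C$ is invertible in $W(C)$.

We close this section with a standard reduction. The group scheme $G$, a point $g$ and a representation $V$ are defined over a finitely generated subring $R_0$ of $R$. Theorems \ref{t:char} and \ref{t:main} assert the vanishing of certain elements of finitely generated $R_0$-modules. By Krull's intersection theorem, this can be tested modulo the powers of the maximal ideals of $R_0$. Hence, we may assume that $R$ is a finite local ring, with maximal ideal $\fm$ and residue characteristic $p$.

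Over such a ring, the identity component $G^0$ is a finite free closed subgroup scheme of order $p^r$ for some $r\ge0$, and $G/G^0$ is \'etale of order $n/p^r$ \cite[\S 3.7]{Tate}. An \'etale group scheme is killed by its order, and $G^0(R/\fm)$ is trivial. Therefore,
\begin{equation}\label{eq:reduction}
g^{n/p^r}\in G^0(R),\quad\text{and}\quad g^{n/p^r}\text{ reduces to $1$ modulo $\fm$}\,.
\end{equation}
After replacing $G$ by $G^0$ and $g$ by $g^{n/p^r}$, we are in the following situation:
\begin{equation}\label{eq:local}
\begin{gathered}
(R,\fm)\text{ is a finite local ring of residue characteristic }p,\\
n=p^r,\qquad g\in 1+\fm H\,.
\end{gathered}
\end{equation}
The order of $g$ is then a power of $p$, since the $p$-th power map sends $1+\fm^kH$ into $1+\fm^{k+1}H$ for $k\ge 1$. We denote the $p$-adic valuation by $v$.

\section{The characteristic polynomial of $g^n$}\label{s:char}
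In this section, we show that the Witt coordinates of the regular representation annihilate certain Adams operations. This leads to a version of Lagrange's theorem for characters.

\begin{thm}\label{t:char}
Let $G$ be a finite locally free group scheme of order $n$ over a commutative ring $R$, and $V$ a representation of rank $d$. Then
$$
\det(1-t\,g_V^n)=(1-t)^d\quad\text{for all }g\in G(R)\,.
$$
\end{thm}

We first set up the notation for this section and the next. Assume \eqref{eq:local}. Let $C=R[g]$ be the commutative subalgebra of $H$ generated by $g$, and let $W=W(C)$. For a representation $V$, we put $[V]=[g_V]\in W$. By \eqref{eq:matrices}, the additive group $K$ generated by these elements is a $\lambda$-subring of $W$, and $\tau(K)\subseteq R$.

The polynomial $[V]$ has degree $\rk V$, and its leading coefficient is a unit. So the rank extends to a homomorphism of $\lambda$-rings $\rk:K\to\BZ$, where $\lambda^i(d)=\binom di$ and $\psi^i(d)=d$ for $d\in\BZ$. Its kernel $I$ is stable under $\lambda^i$ and $\psi^i$ for all $i\ge1$. Let
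$$
\rho=[H],\qquad \rho_j=\psi^j(\rho),\qquad w_i=w_i(\rho)\,.
$$
These elements lie in $K$, and $\tau(\rho_j)=\Tr(g_H^j)$. By Lemma \ref{l:regular} (i),
\begin{equation}\label{eq:absorb}
\rho\,y=\rk(y)\,\rho\quad\text{for all }y\in K\,.
\end{equation}

\begin{lem}\label{l:ann}
If $v(i)\le v(j)$, then $w_i\,\psi^j(I)=0$.
\end{lem}
\begin{proof}
We begin with the case $j=i$, and use induction on $i$. For $y\in I$, Equations \eqref{eq:absorb} and \eqref{eq:product} give
$$
1=\lambda_{-s}(\rho y)=\prod_{l\ge1}\Big(1+\sum_{k\ge1}(-w_l)^k\,\psi^l(\lambda^ky)\,s^{lk}\Big)\,.
$$
Since $\lambda^ky\in I$, the factors with $l<i$ are equal to $1$ by the induction hypothesis. The coefficient of $s^i$ is therefore $-w_i\psi^i(y)$, and it must vanish.

Now let $v(i)\le v(j)$. As the order of $g$ is a power of $p$, we have $g^j=g^{ik}$ for some $k\ge1$. Thus, $\psi^j=\psi^i\psi^k$ on $K$, and $\psi^j(I)\subseteq\psi^i(I)$.
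\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
By \eqref{eq:reduction}, we may restrict $V$ to $G^0$ and assume \eqref{eq:local}. Applying $\tau$ to the coefficients of $\lambda_{-s}(\rho)$, we get
$$
\prod_{i\ge1}\big(1-\tau(w_i)s^i\big)=\det(1-s\,g_H)\equiv(1-s)^n\equiv1-s^n \pmod{\fm}\,.
$$
Hence, $\tau(w_n)\equiv1\pmod\fm$, and $\tau(w_n)$ is a unit. It follows from Lemma \ref{l:ann} that $\tau(\psi^n(I))=0$. For $y=[V]-d\in I$, we conclude that
$$
\frac{\det(1-s\,g_V^n)}{(1-s)^d}=\tau\big(\lambda_{-s}(\psi^ny)\big)
=1+\sum_{k\ge1}\tau\big(\psi^n(\lambda^ky)\big)(-s)^k=1\,.\qedhere
$$
\end{proof}

\begin{remark}
{\rm Theorem \ref{t:char} contains Deligne's theorem. If $G$ is commutative, then $R'=H$ is a commutative $R$-algebra. The multiplication $H\ot R'\to R'$ makes $R'$ a representation of rank one of $G_{R'}$, on which $g\in G(R)$ acts as the scalar $g$. So $g^n=1$.}
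\end{remark}

\section{A bound for the exponent}\label{s:bound}
In this section, we pass from the characteristic polynomials of a point to the point itself. Our main result is the following.

\begin{thm}\label{t:main}
Let $G$ be a finite locally free group scheme of order $n$ over a commutative ring $R$. If $c$ and $d$ are positive integers with $cd=n/\rad(n)$, then
$$
c\,(g^{dn}-1)=0\quad\text{in $H$, for all }g\in G(R)\,.
$$
In particular, $G$ is killed by $n^2/\rad(n)$.
\end{thm}

The proof requires three lemmas. For these, we assume \eqref{eq:local} with $r\ge1$ and keep the notation of Section \ref{s:char}. Let
$$
x=1-gt\in W
$$
be the element attached to the $1\times1$ matrix $g$ over $C$. It is a unit of $W$, and
$$
\lambda_{-s}(x)=1-xs,\qquad \psi^m(x)=x^m,\qquad \tau(x)=g\,.
$$
The first lemma lifts the linear recursion for the powers of $g$ to $W$.

\begin{lem}\label{l:recursion}
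The element $x^n-1$ lies in the ideal of $W$ generated by $w_i\,(x^i-1)$ for $0<i<n$.
\end{lem}
\begin{proof}
Write $\lambda_{-s}(\rho)=\sum_{i=0}^ne_is^i$. By the Cayley--Hamilton theorem, $g\in C$ is a root of the characteristic polynomial of $g_H$. So $\det(1-t\,g_H)=(1-gt)f(t)$ in $C[t]$, where $f(0)=1$ and $\deg f\le n-1$. This means that $\rho-x=[M]$ for a companion matrix $M$ of size $n-1$, and hence $\lambda^n(\rho-x)=0$. Since $\eps(g)=1$ is also a root of the characteristic polynomial, we have $\lambda^n(\rho-1)=0$ for the same reason. These two equations read
$$
\sum_{i=0}^ne_ix^{n-i}=0\qquad\text{and}\qquad\sum_{i=0}^ne_i=0\,.
$$
Therefore,
$$
e_nx^{-n}(x^n-1)=-\sum_{0<i<n}e_ix^{-i}(x^i-1)\,,
$$
and $e_n=\pm[\Lambda^nH]$ is a unit of $W$. By \eqref{eq:ghost}, each $e_i$ is a signed sum of products $w_{i_1}\cdots w_{i_k}$ with $i_1+\dots+i_k=i$. For such a product, $x^i-1$ belongs to the ideal generated by $x^{i_1}-1,\dots,x^{i_k}-1$. The lemma follows.
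\end{proof}

Next, we compare the Witt coordinates $w_i$ with the elements $\rho_j$, keeping track of the powers of $p$. For $k\ge0$, define the ideals
$$
\fa_k=\sum_{v(i)\le k}w_iW\qquad\text{and}\qquad
\fb_k=\sum_{v(j)\le k}p^{k-v(j)}\rho_jW\,,
$$
and set $\fa_{-1}=\fb_{-1}=0$. Since $\rho_j-n=\psi^j(\rho-n)\in\psi^j(I)$, Lemma \ref{l:ann} implies
\begin{equation}\label{eq:scalar}
\rho_j\,y=n\,y\quad\text{for }y\in\fa_k\text{ and }v(j)\ge k\,.
\end{equation}

\begin{lem}\label{l:ideals}
For $0\le k\le r-1$, we have
$$
p^k\fa_k=\fb_k\qquad\text{and}\qquad p^k\fa_k^2\subseteq p^{k+1}\fa_k\,.
$$
\end{lem}
\begin{proof}
We argue by induction on $k$. The induction hypothesis gives
$$
p^k\fa_{k-1}=p\,\fb_{k-1},\qquad
p^l\fa_l^{m+1}\subseteq p^{l+m}\fa_l\quad\text{for }0\le l<k,\ m\ge0\,.
$$
Let $v(j)=k$. If $d\mid j$ and $l=v(d)<k$, then $j/d\ge p^{k-l}\ge k-l+1$, and so $d\,w_d^{j/d}\in p^k\fa_l\subseteq p^k\fa_{k-1}$. Thus, \eqref{eq:ghost} yields
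$$
\rho_j\equiv j\,w_j+\sum_{\substack{d\mid j,\ d<j\\ v(d)=k}}d\,w_d^{j/d}\pmod{p^k\fa_{k-1}}\,.
$$
This shows that $\rho_j\in p^k\fa_k$. Since $j/p^k$ is a unit of $W$, it also shows, by induction on $j$, that $p^kw_j\in\fb_k$. Together with $p^k\fa_{k-1}=p\,\fb_{k-1}$, these prove $p^k\fa_k=\fb_k$.

For any ideal $\fc\subseteq\fa_k$, it now follows from \eqref{eq:scalar} that
$$
p^k\fa_k\fc=\fb_k\fc=n\,\fc+p\,\fb_{k-1}\fc=n\,\fc+p^k\fa_{k-1}\fc\,.
$$
We use this first for $\fc=\fa_k$ and then for $\fc=\fa_{k-1}$ to obtain
$$
p^k\fa_k^2\subseteq n\,\fa_k+p^k\fa_{k-1}^2\subseteq p^{k+1}\fa_k\,.
$$
The last inclusion holds by the induction hypothesis, and because $p^{k+1}$ divides $n$.
\end{proof}

Let $J$ be the ideal of $W$ generated by the elements
$$
z_j=p^{\,r-1-v(j)}\,\rho_j\,\big(x^{p^{v(j)}}-1\big)\qquad\text{for }j\ge1\text{ with }v(j)\le r-1\,.
$$

\begin{lem}\label{l:J}
The ideal $J$ has the following properties.
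\begin{enumerate}
\item[\rm (i)] $\tau(J)=0$.
\item[\rm (ii)] $p^{r-1}(x^n-1)\in J$.
\item[\rm (iii)] If $r\ge2$, then $J\subseteq pW$ and $\Phi(J)\subseteq J$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Lemma \ref{l:regular} (ii), applied to $g^j$, says that $\tau(\rho_j)(g^j-1)=0$. The order of $g$ is a power of $p$, so $g^{p^{v(j)}}$ is a power of $g^j$. Hence, $\tau(z_j)=0$.

(ii) Let $0<i<n$ and $k=v(i)$, so that $k\le r-1$. By Lemma \ref{l:ideals},
$$
p^{r-1}w_i\in p^{r-1-k}\fb_k=\sum_{v(j)\le k}p^{r-1-v(j)}\rho_jW\,.
$$
For $v(j)\le k$, the element $x^{p^{v(j)}}-1$ divides $x^i-1$. Therefore, $p^{r-1}w_i(x^i-1)\in J$, and (ii) follows from Lemma \ref{l:recursion}.

(iii) In view of Lemma \ref{l:Phi}, it is enough to consider the generators. If $v(j)\le r-2$, then $z_j\in pW$ and
$$
\Phi(z_j)=p^{\,r-2-v(j)}\,\rho_{pj}\,\big(x^{p^{v(j)+1}}-1\big)=z_{pj}\,.
$$
Suppose $v(j)=r-1$. Then $p\mid j$, as $r\ge2$. By \eqref{eq:absorb}, $\rho^p=n^{p-1}\rho$, and so
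$$
\psi^p(\rho)=p\,\sigma,\qquad\text{where }\ \sigma=w_p+\frac{n^{p-1}}{p}\,\rho\in K\,.
$$
Taking ranks, we find $\rk\sigma=p^{r-1}$. Now $z_j=p\,\psi^{j/p}(\sigma)(x^{n/p}-1)$ lies in $pW$, and
$$
\Phi(z_j)=\psi^j(\sigma)(x^n-1)=p^{r-1}(x^n-1)+\psi^j(\sigma-p^{r-1})(x^n-1)\,.
$$
The first summand belongs to $J$ by (ii). Since $\sigma-p^{r-1}\in I$, Lemma \ref{l:ann} shows that $\psi^j(\sigma-p^{r-1})$ annihilates $w_i$ for all $0<i<n$. So the second summand is zero by Lemma \ref{l:recursion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume first that \eqref{eq:local} holds with $r\ge1$. For $0\le k\le r-1$, let
$$
q_k=p^{r-1-k}\big(x^{np^k}-1\big)\,.
$$
Then $q_0\in J$ by Lemma \ref{l:J} (ii), and $\Phi(q_k)=q_{k+1}$ for $k\le r-2$. By Lemma \ref{l:J} (iii), all the $q_k$ lie in $J$. Applying $\tau$, we obtain
\begin{equation}\label{eq:final}
p^{r-1-k}\big(g^{np^k}-1\big)=0\qquad\text{for }0\le k\le r-1\,.
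\end{equation}

In general, we may assume that $R$ is a finite local ring. Let $p^r$ be the order of $G^0$. If $r=0$, then $g^n=1$ by \eqref{eq:reduction}. If $r\ge1$, we apply the preceding paragraph to the point $g^{n/p^r}$ of $G^0$, and find that \eqref{eq:final} holds in $H$ as it stands. Put $k=\min(v(d),r-1)$. Since $p^{r-1}$ divides $cd$, we have $p^k\mid d$ and $p^{r-1-k}\mid c$. Hence, $c\,(g^{dn}-1)=0$.

The last assertion is the case $c=1$, applied after an arbitrary base change.
\end{proof}

Over a field, the sequence of indicators $\nu_m(B)=\Tr(S\circ P_{m-1})$ of a finite-dimensional Hopf algebra $B$ is linearly recursive \cite[\S 2]{KMN}. For the Hopf algebras considered here, we obtain an explicit period over any base.

\begin{cor}
Let $B$ be a commutative or cocommutative Hopf algebra which is locally free of rank $n$ over a commutative ring. Then the sequences $\{P_m\}$ and $\{\nu_m(B)\}$ are periodic, and their periods divide $n^2/\rad(n)$.
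\end{cor}
\begin{proof}
The Sweedler power maps of $B^*$ are the transposes of those of $B$, so we may assume that $B$ is commutative. For $N=n^2/\rad(n)$, Theorem \ref{t:main} gives $P_N=P_0$. Therefore, $P_{m+N}=P_m*P_N=P_m$.
\end{proof}

\section{Exponents of group schemes of order $p^2$}\label{s:examples}
By Theorem \ref{t:main}, a group scheme of order $p^2$ is killed by $p^3$. In this section, we show that this cannot be improved for any prime $p$.

\begin{thm}\label{t:example}
For every prime $p$, there exists a finite free group scheme of order $p^2$ and exponent $p^3$ over a commutative ring in which $p^2=0$.
\end{thm}

We start with the base ring. Let $Z=\BZ[a_1,a_2]$, and let $E$ be the quotient of the $Z$-module $\BF_p[a_1^{\pm1},a_2^{\pm1}]$ by the span of the monomials $a_1^ia_2^j$ with $i\ge0$ or $j\ge0$. Consider the elements
$$
\pi=a_1^{-p}a_2^{-p},\qquad u_1=a_1^{-2p}a_2^{-p},\qquad u_2=a_1^{-p}a_2^{-2p}
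$$
of $E$. We regard $Z\oplus E$ as a ring with $E^2=0$, and define
$$
R=(Z\oplus E)/(p-\pi)\,.
$$
Since $pE=0$, the ideal $(p-\pi)$ consists of the elements $pf-f\pi$ with $f\in Z$, and it meets $E$ trivially. Thus, $E$ embeds in $R$ as an ideal of square zero which contains $p$. In $R$, we have $p^2=0$ and
\begin{equation}\label{eq:u}
a_j^p\,u_i=\delta_{ij}\,p,\qquad p\,a_2^{p-1}=a_1^{-p}a_2^{-1}\ne0\,.
\end{equation}

In $Z[y_1,y_2]$, put $\theta=a_1y_1+a_2y_2$ and $\gamma=1+\theta$. The formulas
$$
\Delta(y_i)=y_i\ot1+\gamma\ot y_i,\qquad\eps(y_i)=0
$$
imply $\Delta(\gamma)=\gamma\ot\gamma$, so they define a bialgebra over $Z$. There is a unique $h\in Z[y_1,y_2]$ such that
\begin{equation}\label{eq:h}
\gamma^p-1=a_1^py_1^p+a_2^py_2^p+p\,h\,,
\end{equation}
and $\eps(h)=0$. We define
$$
A=R[y_1,y_2]/(F_1,F_2),\qquad\text{where }F_i=y_i^p+u_ih\,.
$$

\begin{lem}\label{l:Hopf}
The algebra $A$ is a Hopf algebra over $R$, and it is free with the basis $\{y_1^iy_2^j\mid 0\le i,j<p\}$.
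\end{lem}
\begin{proof}
Consider the $R$-linear endomorphism of $R[y_1,y_2]$ given by
$$
y_1^{i+pk}y_2^{j+pl}\mapsto y_1^iy_2^jF_1^kF_2^l\qquad(0\le i,j<p,\ \ k,l\ge0)\,.
$$
It is congruent to the identity modulo $E$, and hence it is bijective. So the elements on the right form a basis, and those with $(k,l)\ne(0,0)$ span the ideal $(F_1,F_2)$. This proves the statement on the basis of $A$.

Write $\partial f=\Delta(f)-f\ot1-\gamma^p\ot f$. Over $Z$, we have $\partial(\gamma^p-1)=0$, and the binomial theorem gives $\partial(y_i^p)=p\,\xi_i$ for some $\xi_i\in Z[y_1,y_2]^{\ot2}$. Since $Z$ is torsion-free, \eqref{eq:h} implies
$$
\partial h=-a_1^p\xi_1-a_2^p\xi_2\,.
$$
After extending scalars to $R$, we deduce from \eqref{eq:u} that
$$
\partial F_i=p\,\xi_i-u_i\,(a_1^p\xi_1+a_2^p\xi_2)=0\,.
$$
Thus, $\Delta(F_i)=F_i\ot1+\gamma^p\ot F_i$ and $\eps(F_i)=0$, so $A$ is a bialgebra. Its augmentation ideal is nilpotent, because $y_i^p\in EA$. Therefore, $\id_A-P_0$ is nilpotent under convolution, and $\id_A$ has a convolution inverse.
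\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
By Lemma \ref{l:Hopf} and Theorem \ref{t:main}, $\Spec A$ has order $p^2$ and is killed by $p^3$. It remains to show that $P_{p^2}(y_1)\ne0$. The formula for $\Delta(y_1)$ gives
$$
P_{p^2}(y_1)=(1+\gamma+\dots+\gamma^{p^2-1})\,y_1=\sum_{i=1}^{p^2}\binom{p^2}{i}\theta^{i-1}y_1\,.
$$
The elements $p$, $y_1^p$, $y_2^p$ and $\theta^p$ all lie in the square-zero ideal $EA$. The terms with $i<p$ vanish, since $p^2$ divides $\binom{p^2}{i}$. The terms with $p<i<p^2$ vanish, since they are multiples of $p\,\theta^p$.

The term with $i=p^2$ is zero as well. For odd $p$, it is a multiple of $\theta^{2p}$. For $p=2$, we have $a_j^2y_j^2=-2h$ by \eqref{eq:u}, so $\theta^2=2a_1a_2y_1y_2$ and $\theta^2y_1=0$.

Since $\binom{p^2}{p}\equiv p\pmod{p^2}$ and $p\,y_1^p=0$, we are left with
$$
P_{p^2}(y_1)=p\,\theta^{p-1}y_1=\sum_{k=0}^{p-2}p\binom{p-1}{k}a_1^ka_2^{p-1-k}\,y_1^{k+1}y_2^{p-1-k}\,.
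$$
The coefficient of the basis element $y_1y_2^{p-1}$ is $p\,a_2^{p-1}$, which is non-zero by \eqref{eq:u}.
\end{proof}

Let $e(n)$ denote the least positive integer which kills all finite locally free group schemes of order $n$, over all bases.

\begin{cor}
The integer $e(n)$ is a multiple of $n$ and a divisor of $n^2/\rad(n)$. If $n$ is cube-free, then
$$
e(n)=\frac{n^2}{\rad(n)}\,.
$$
\end{cor}
\begin{proof}
The first statement follows from Theorem \ref{t:main} and the example of a constant cyclic group. If $p^2\mid n$, then the product of the group scheme of Theorem \ref{t:example} with a constant group of order $n/p^2$ shows that $p^3\mid e(n)$. For cube-free $n$, the least common multiple of $n$ and these cubes is $n^2/\rad(n)$.
\end{proof}

For higher prime powers, the corollary leaves a gap.\\

\noindent
{\bf Question:} For $r\ge3$, which power of $p$ between $p^r$ and $p^{2r-1}$ is $e(p^r)$?

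\end{document}
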